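\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sR}{{}^*\mathbb{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\title{Compact domination in $P$-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group $G$ definable in a $P$-minimal structure is compactly dominated if and only if it is definably compact. In that case $G$ has an open normal subgroup $H$, canonical up to finite index, such that $G/H$ is a Presburger group and $H/H^{00}$ is a $p$-adic Lie group of the expected dimension. We also prove Johnson's modified Onshuus--Pillay conjecture. We assume neither definable Skolem functions nor the existence of a locally compact model. Both are replaced by an integral that is computed from finite clusters of balls.
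\end{abstract}

\maketitle

\section{Introduction}

Our goal is to establish, for all $P$-minimal structures, a counterpart of Pillay's conjectures on o-minimal groups. In short, the result reads as follows (Theorem \ref{thm:main} is the precise version).

\begin{theorem*}
Every definably compact group $G$ is compactly dominated. It is an extension of a group definable in the value group by a definable group $H$ for which $H/H^{00}$ is a $p$-adic Lie group of the expected dimension.
\end{theorem*}

For a definably compact group in an o-minimal field, $G/G^{00}$ is a real Lie group of dimension $\dim G$ which dominates $G$; see \cite{BOPP,HPP,HP}. In the $p$-adic case one has to pass to a subgroup, because the value group can contribute a real torus to $G/G^{00}$. Onshuus and Pillay \cite{OP} therefore conjectured that some open definable subgroup behaves in the expected way.

Johnson \cite{J2} proved their conjecture using an infinitesimally small subgroup, defined with new parameters. As he points out, the subgroup was meant to be close to $G$. He proposed a modified conjecture \cite[Conjecture 1.5]{J2}: the subgroup should be definable over any model over which $G$ is defined, and its quotient should be a Lie group over the underlying $p$-adic field $F$. He proved this for $F=\Q_p$ and for pure $p$-adically closed fields. We prove it in general. The theorem above addresses the original intention, since $H$ accounts for all of $G$ apart from a piece of the value group. To our knowledge, the existence of such an $H$ is new even for pure $p$-adically closed fields. It is analogous to the decomposition of abelian groups in metastable theories \cite{HR}.

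For pure $p$-adically closed fields, Johnson \cite{J1} showed that definable compactness is equivalent to having finitely satisfiable generics. His proof transfers Haar measure from the local field. A general $P$-minimal theory need not have a model that is a local field, so there is no measure to transfer, and the integration theory of \cite{CL} does not apply. Nor can cells be straightened into cubes, since Skolem functions may be missing \cite{CN}.

We get around both obstacles with the main idea of Chambille, Cubides Kovacsics and Leenknegt \cite{CCL}. Although the center of a cell may not be definable, the potential centers form a bounded number of balls, and such a cluster can be used without choosing one of its members. Volumes depend only on the number and the radii of the balls in a cluster. These data live in the value group, where we can add arithmetic and argue by induction.

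\subsection{Notations and preliminary definitions}

Let $F$ be a finite extension of $\Q_p$ of degree $d$, with valuation ring $\cO_F$, residue field of size $q$, and a uniformizer $\pi$ algebraic over $\Q$. Put $e=\ord p$, so that $q^e=p^d$. Let $K$ be a monster model of a $P$-minimal expansion of the theory of $F$, with valuation ring $\cO$ and value group $\Gamma$. The letter $M$ denotes a small elementary substructure. \emph{Definable} allows parameters.

For $x\in K^n$ we put $\ord x=\min_i\ord x_i$ and $B_\gamma(x)=\{y:\ord(y-x)\geq\gamma\}$, and call $\gamma$ the radius of this ball. A ball of radius $\gamma$ in $K$ has $q$ \emph{children} of radius $\gamma+1$. The angular components $\ac_m$ are definable. Maps to finite sets are regarded as maps to $\Gamma$. We use the following facts.

\begin{itemize}
\item[(P1)] Definable subsets of $\Gamma^k$ are definable in $(\Gamma,+,<)$ \cite[Theorem 6]{Cl}. We fix an ordering of $\Gamma^l$ in which every nonempty definable set has a least element. By compactness, every definable family $(Y_s)$ of subsets of $\Gamma^k$ has a \emph{code}: a definable map $c$ into some $\Gamma^l$, depending only on $Y_s$, such that $Y_s=Y'_{c(s)}$ for a Presburger family $Y'$. The same applies to families of functions.
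\item[(P2)] Dimension is definable, additive in fibers and invariant under closure. A definable subset of $K^n$ has dimension $n$ exactly when it has interior. Finite sets in a definable family have bounded size \cite{HM,CDL}.
\item[(P3)] Closed bounded definable sets are \emph{definably compact}: a downward directed definable family of nonempty closed subsets has nonempty intersection \cite{CD}, \cite[Proposition 2.6]{J2}. Continuous definable maps on such sets are thus bounded and uniformly continuous.
\item[(P4)] Definable functions are generically strictly differentiable, and the inverse function theorem holds for them \cite{J2}.
\item[(P5)] The theory is NIP and distal. Both properties can be tested in one variable, and both hold for $F$ \cite{HM,S1}.
\end{itemize}

\subsection{Groups}

Let $G$ be an $M$-definable group of dimension $n$. By (P4) and Pillay's argument \cite{Pi}, $G$ has a finite $M$-definable atlas, with charts open in $K^n$, in which the group operations are strictly differentiable. Topological terms refer to this structure. We assume $n\geq1$, as otherwise $G$ is finite.

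The group $G$ has \emph{fsg} if, for some global type on $G$, all left translates are finitely satisfiable in a fixed small model. Let $G^{00}$ be the smallest type-definable subgroup of bounded index, so that $G/G^{00}$ is a compact group. We say that $G$ is \emph{compactly dominated} if, for every definable $Y\subseteq G$, the cosets of $G^{00}$ that meet both $Y$ and its complement form a Haar null set. We need two more facts; see \cite{S1}, \cite[Chapter 8]{S2} and \cite[Section 9]{HPP}.

\begin{itemize}
\item[(G1)] In a distal theory, fsg is equivalent to compact domination.
\item[(G2)] A compactly dominated group has exactly one left invariant Keisler measure. It assigns to $Y$ the Haar measure of the image of $Y$ in $G/G^{00}$. In particular, a definable set of positive measure contains a coset of $G^{00}$.
\end{itemize}

In Section \ref{sec:leaves} we extract from \cite{CCL} the finiteness property on which everything rests. Section \ref{sec:int} constructs the integral, and Section \ref{sec:blocks} studies it on sets built from clusters. Compact domination is proved in Section \ref{sec:haar}. The subgroup $H$ is found in Section \ref{sec:sep}, and the Lie quotients are identified in Section \ref{sec:lie}. Section \ref{sec:main} contains the full theorem and an open question.

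\section{Clusters of leaves}\label{sec:leaves}

Let $f$ be a function on a ball $b\subseteq K$. A \emph{leaf} of $f$ in $b$ is a maximal subball of $b$ on which $f$ is constant. We show that the leaves of a given radius form a cluster of bounded size.

\begin{proposition}\label{prop:leaves}
Let $(f_s)$ be a definable family of maps $\cO\to\Gamma^k$. There is $N\in\N$ such that, for all $s$ and $\lambda$, there are at most $N$ balls of radius $\lambda$ on which $f_s$ is not constant. In particular, $f_s$ has at most $qN+1$ leaves of radius $\lambda$ in any ball.
\end{proposition}

This also follows from \cite[Theorem C]{CD}. We give a direct proof, using a congruence argument from \cite[Section 2]{J2}.

\begin{proof}
Suppose first that the $f_s$ take values in a fixed finite set. By \cite[Theorem 7.1]{CCL} there are $j,m\in\N$ with the following property. For each $s$ there are at most $j$ points $\sigma$ such that $f_s(t)$ depends only on the values $\ord(t-\sigma)$ and $\ac_m(t-\sigma)$. Here a clustered cell contributes one point from each ball of its cluster, and it is irrelevant that this choice is not definable. The two values are constant on every ball of radius $\lambda$ outside $B_{\lambda-m}(\sigma)$. So $N=jq^m$ will do.

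In general we may assume $k=1$. By (P1) there are $L,r\in\N$ such that each set $f_s(b)$, for $b$ a ball, is a union of at most $L$ sets of the form (interval) $\cap$ (class modulo $r$). If $f_s\bmod 2r$ is constant on $b$, then no two elements of $f_s(b)$ differ by $r$, so $f_s(b)$ has at most $L$ elements.

If $x$ lies in a leaf $b$ of $f_s\bmod 2r$ in $\cO$, let $i_s(x)\leq L$ be the position of $f_s(x)$ in $f_s(b)$. Otherwise put $i_s(x)=0$. Then $f_s$ is constant on every ball on which both $f_s\bmod 2r$ and $i_s$ are constant, and the first case applies.

Finally, a leaf in $b$ is either $b$ itself or a child of a ball on which $f_s$ is not constant.
\end{proof}

\begin{corollary}\label{cor:generic}
A definable map $f:\cO^n\to\Gamma^k$ is locally constant outside a closed definable set with empty interior.
\end{corollary}

\begin{proof}
By (P2) it suffices to show that on every ball $B'\times b$, with $b\subseteq K$, some fiber of $f$ has dimension $n$. For each $x'\in B'$, the map $f(x',\cdot)$ has an infinite fiber in $b$ by Proposition \ref{prop:leaves}. Let $r(x')$ be the least value with this property. By induction $r$ is constant on a set of dimension $n-1$, and (P2) finishes the proof.
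\end{proof}

\section{Integration without a locally compact model}\label{sec:int}

By Robinson's joint consistency theorem, we may choose $K$ so that $\Gamma$ is the ring of integers ${}^*\Z$ of a nonstandard model $\sR$ of the reals with all their relations. We call the sets and functions definable in this model \emph{internal}. The word \emph{definable} keeps referring to the $P$-minimal language. We write $|x|=q^{-\ord x}\in\sR$, and $\st$ denotes the standard part.

\begin{definition}
A function from a definable set to $\sR$ is \emph{numerical} if it has the form $\Phi\circ\kappa$, where $\kappa$ is a definable map into some $\Gamma^k$ and $\Phi$ is internal. A function on $\cO^n$ has \emph{level} $\gamma\in\Gamma_{\geq0}$ if it is constant on all balls of radius $\gamma$. It has \emph{bounded level} if this holds for some $\gamma$.
\end{definition}

By (P1), the image of a tuple of numerical functions is internal. This is what makes induction available. From now on, \emph{clopen} means definable, open and closed in $\cO^n$. By (P3), clopen sets and locally constant definable maps on them have bounded level, and such maps have bounded image.

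\begin{proposition}\label{prop:int}
Let $\varphi:S\times\cO^n\to\sR$ be numerical, with every $\varphi(s,\cdot)$ of level $\gamma$. Let $B$ range over products of $n$ balls in $\cO$ of radii at most $\gamma$. There is a unique numerical function $(s,B)\mapsto\int_B\varphi(s,x)\,dx$ such that:
\begin{itemize}
\item[(a)] it is additive when one factor of $B$ is split into its children;
\item[(b)] if all factors of $B$ have radius $\gamma$, it equals $q^{-n\gamma}$ times the value of $\varphi(s,\cdot)$ on $B$.
\end{itemize}
The integral is linear, monotone and independent of $\gamma$, and it can be computed by iterated integration in any order. For definable $\kappa:\cO^n\to\Gamma^k$ of bounded level we have
\begin{equation}\label{eq:sum}
\int_B\varphi=\sum_{r}\int_{B}1_{\kappa^{-1}(r)}\,\varphi,
\end{equation}
where the sum is hyperfinite.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Suppose that two solutions differ. The set of sums of the radii of those $B$ at which they differ is internal, nonempty and bounded. Choose $(s,B)$ attaining its maximum. By (b), some factor of $B$ has radius less than $\gamma$, and then (a) gives a contradiction. Applied to a single $s$, this also shows that the integral depends only on the function $\varphi(s,\cdot)$. Linearity follows from uniqueness. For monotonicity, apply the same argument to those $B$ on which a nonnegative function has negative integral.

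\emph{Existence for $n=1$.} Write $\varphi=\Phi\circ\kappa$. Replacing $\kappa(s,x)$ by the least element of $\kappa(s,B_\gamma(x))$, we may assume that $\kappa$ has level $\gamma$. Let $m(s,b,r,\lambda)$ be the number of leaves of $\kappa(s,\cdot)$ in $b$ that have value $r$ and radius $\lambda$. By Proposition \ref{prop:leaves}, this is a definable function bounded by a standard integer. For fixed $s$ and $b$ it has bounded support. Put
\[
\int_b\varphi(s,x)\,dx=\sum_{r,\lambda}m(s,b,r,\lambda)\,\Phi(r)\,q^{-\lambda}.
\]
This is an internal function of the code of $m(s,b,\cdot,\cdot)$, so it is numerical. If $\kappa(s,\cdot)$ is constant on $b$, then $b$ and each of its children have a single leaf, and (a) and (b) are clear. Otherwise the leaves in $b$ are exactly the leaves in its children, and (a) holds again.

\emph{Existence in general.} Integrate over the coordinates one at a time, in any order. Each step produces a numerical function of level $\gamma$ in the remaining coordinates. The result satisfies (b), and it satisfies (a) by linearity. By uniqueness, the order does not matter.

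A constant $c$ has integral $cq^{-\lambda}$ over a ball of radius $\lambda$, so increasing $\gamma$ changes nothing. Finally, the right side of \eqref{eq:sum} is numerical by (P1), and satisfies (a) and (b) for large $\gamma$.
\end{proof}

For clopen $Y$ we write $\int_Y\varphi=\int_{\cO^n}1_Y\varphi$ and $\vol Y=\int_Y1$. Nonempty clopen sets have positive volume. Every lattice $A\cO^n$ has a triangular basis, so a coset of it contained in $\cO^n$ has volume $|\det A|$.

\begin{lemma}\label{lem:change}
Let $f:U\to V$ be a strictly differentiable definable bijection between clopen sets, with invertible differential. If $\varphi$ is numerical of bounded level on $V$, then
\[
\int_V\varphi=\int_U(\varphi\circ f)\,|\det df|.
\]
\end{lemma}

\begin{proof}
By (P3) and (P4), $f$ and $f^{-1}$ are uniformly strictly differentiable and have bounded differentials. Take $\gamma$ large. The first order approximations of $f$ and $f^{-1}$ give the two inclusions in
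\[
f(B_\gamma(x))=f(x)+df_x(B_\gamma(0))\qquad(x\in U).
\]
We may also assume that $\varphi\circ f$ is constant on each $B_\gamma(x)$. Now integrate the function $q^{n\gamma}\varphi(y)$ over the clopen set $\{(x,y)\in U\times V: y\in f(B_\gamma(x))\}$. Integrating first over $x$ gives the left side. Integrating first over $y$ gives the right side.
\end{proof}

\begin{lemma}\label{lem:null}
Let $Z\subseteq\cO^n$ be closed and definable with empty interior, and let $\beta\in\Gamma$. Then $Z$ is contained in a clopen set of volume at most $q^{-\beta}$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The points of $\cO^{n-1}$ over which $Z$ has infinite fiber form a set whose closure has empty interior. Cover this closure by a clopen $U$ of volume at most $q^{-\beta-1}$. The fibers of $Z$ outside $U$ have at most $N$ points, for some $N\in\N$.

Put $Z_\gamma=Z+B_\gamma(0)$ and choose $\beta'$ with $Nq^{-\beta'}\leq q^{-\beta-1}$. Let $A_\gamma$ be the set of $x'\notin U$ over which the fiber of $Z_\gamma$ can be covered by $N$ balls of radius $\beta'$. The sets $A_\gamma$ are clopen and increasing. Since $Z=\bigcap Z_\gamma$, (P3) shows that every $x'\notin U$ lies in one of them. By (P3) again, $A_\gamma=\cO^{n-1}\setminus U$ for some $\gamma$. Then $\vol Z_\gamma\leq 2q^{-\beta-1}\leq q^{-\beta}$.
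\end{proof}

\section{Blocks}\label{sec:blocks}

Blocks are towers of the multi-balls of \cite{CCL}. They will serve in place of cubes.

\begin{definition}
A clopen set $X\subseteq\cO^n$ is a \emph{block} with radii $\rho\in\Gamma^n$ and orders $m_1,\dots,m_n\in\N_{>0}$ if the following holds for each $i$. Every nonempty fiber, over the first $i-1$ coordinates, of the projection of $X$ to the first $i$ coordinates is a union of exactly $m_i$ balls of radius $\rho_i$.
\end{definition}

Writing $\|\rho\|=\sum\rho_i$, such a block has volume $m_1\cdots m_nq^{-\|\rho\|}$.

\begin{proposition}\label{prop:blocks}
Let $X$ be a block with radii $\rho$, and let $(f_s)$ be a definable family of maps $X\to\Gamma^k$, each of bounded level. There are $N\in\N$ and a definable family of maps $\kappa_s:X\to\Gamma^l$ of bounded level such that:
\begin{enumerate}
\item $f_s$ is constant on each fiber of $\kappa_s$;
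\item each nonempty fiber of $\kappa_s$ is a block with orders at most $N$ and radii $\rho+\lambda$, where $\lambda\in\Gamma_{\geq0}^n$;
\item for given $s$ and $\lambda$, at most $N$ fibers have radii $\rho+\lambda$.
\end{enumerate}
The construction uses no new parameters beyond a model over which the data are defined.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $X'$ be the projection of $X$ to $\cO^{n-1}$. For $x'\in X'$, consider the leaves of $f_s(x',\cdot)$ in the $m_n$ balls that make up the fiber of $X$. Let $\rho_n+\lambda_n(x)$ be the radius of the leaf containing $x_n$. Let $m(x',r,\lambda)$ be the number of leaves with value $r$ and radius $\rho_n+\lambda$. By Proposition \ref{prop:leaves}, $\sum_rm(x',r,\lambda)$ is bounded by a standard integer $N_0$.

Apply the induction hypothesis to the map on $X'$ that sends $x'$ to the code of $m(x',\cdot,\cdot)$. This gives $\kappa'_s$, and we put $\kappa_s(x)=(\kappa'_s(x'),f_s(x),\lambda_n(x))$. The function $m(x',\cdot,\cdot)$ is the same at all points of a fiber of $\kappa'_s$. Hence the fibers of $\kappa_s$ are blocks, and at most $N_0$ of them with given $\lambda_n$ lie over a given fiber of $\kappa'_s$.
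\end{proof}

For a block $X$ and a clopen $Y\subseteq X$, put $\nu_X(Y)=\st(\vol Y/\vol X)$.

\begin{corollary}\label{cor:blocks}
Let $X$ be a block.
\begin{enumerate}
\item Let $(f_s)$ be as above and let $\varepsilon>0$ be real. There is $L\in\N$ such that, for each $s$, some $L$ fibers of $f_s$ cover $X$ up to a set of $\nu_X$-measure less than $\varepsilon$.
\item Let $(Y_s)$ be a definable family of clopen subsets of $X$. Every $\nu_X(Y_s)$ is rational. For real numbers $a<b$ there is a definable set $D$ with
\[
\{s:\nu_X(Y_s)\leq a\}\subseteq D\subseteq\{s:\nu_X(Y_s)<b\}.
\]
If $X$ and the family are $M$-definable, so is $D$. The set of all values $\nu_X(Y_s)$ is compact.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:sum}, the fibers of $\kappa_s$ with $\|\lambda\|\geq j$ have total relative volume at most $N^{n+1}\sum_{\|\lambda\|\geq j}q^{-\|\lambda\|}$. This is less than $\varepsilon/2$ for a large standard $j$, and there are at most $Nj^n$ other fibers. This proves (1).

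For (2), take for $f_s$ the characteristic function of $Y_s$. We obtain
\[
\nu_X(Y_s)=\frac1{m_1\cdots m_n}\sum_{\lambda\in\N^n}w_s(\lambda)\,q^{-\|\lambda\|},
\]
where $w_s(\lambda)\in\{0,\dots,N^{n+1}\}$ is definable in $(s,\lambda)$. Truncating the series gives $D$, and compactness of the set of values then follows by saturation. By (P1) and quantifier elimination in Presburger arithmetic, the restriction of $w_s$ to $\N^n$ is definable in $(\Z,+,<)$. The series is therefore a finite combination of products of geometric series, and its sum is rational.
\end{proof}

\section{Haar measure and compact domination}\label{sec:haar}

The purpose of this section is to prove the following.

\begin{proposition}\label{prop:fsg}
A definable group is definably compact if and only if it has fsg, if and only if it is compactly dominated.
\end{proposition}

Let $G$ be $M$-definable, with charts $U_i\subseteq K^n$. The sets
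\[
U_{i,\gamma}=\{x:\ord x\geq-\gamma,\ B_\gamma(x)\subseteq U_i\}
\]
are open and definably compact. Their unions $G_\gamma\subseteq G$ increase with $\gamma$ and exhaust $G$.

Suppose that $G$ is definably compact. Then $G=G_\gamma$ for some $\gamma$ in the value group of $M$. We make the $U_{i,\gamma}$ disjoint in $G$ and move them affinely into disjoint balls of $\cO^n$. In this way \emph{we identify $G$ with an $M$-definable clopen subset of $\cO^n$}. By (P3), all translates of a clopen subset of $G$ have a common level.

Let $L_g$ denote left translation by $g$, and put
\[
\omega(g)=|\det d(L_g)_1|^{-1},\qquad \mu(Y)=\int_Y\omega\quad(Y\subseteq G\text{ clopen}).
\]
By Lemma \ref{lem:change} and the chain rule, $\mu$ is left invariant. Right translation by $g$ multiplies $\mu$ by $|\det\Ad g|^{-1}$. It preserves $G$, so $\mu$ is also right invariant. For arbitrary definable $Y\subseteq G$, put
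\[
\nu_G(Y)=\sup\{\st(\mu(C)/\mu(G)): C\subseteq Y\text{ clopen}\}.
\]
By (P2) and Lemma \ref{lem:null}, the boundary of $Y$ lies in a clopen set of infinitesimal relative measure. Hence $\nu_G$ is finitely additive, so it is an invariant Keisler measure.

The next lemma is the $\varepsilon$-net theorem of Haussler and Welzl \cite{HW}. We check that its proof needs only Proposition \ref{prop:int}.

\begin{lemma}\label{lem:net}
Let $Z\subseteq G$ be nonempty and clopen, and let $\varepsilon>0$ be real. Let $(Y_s)$ be a definable family of subsets of $Z$ of a common level, with $\mu(Y_s)\geq\varepsilon\mu(Z)$. Then some set of at most $k$ points meets every $Y_s$, where $k$ depends only on $\varepsilon$ and on the VC-dimension $D$ of the family.
\end{lemma}

\begin{proof}
Normalize $\mu$ on $Z$, and write $P$ for the product measures on the powers of $Z$. Let $A\subseteq Z^k$ be the set of tuples that miss some $Y_s$. Let $A'\subseteq Z^{2k}$ be the set of $(x,y)$ such that, for some $s$, the tuple $x$ misses $Y_s$ and at least $\varepsilon k/2$ entries of $y$ lie in $Y_s$. Both sets are clopen.

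For $k\geq8/\varepsilon$, Chebyshev's inequality and iterated integration give $P(A')\geq P(A)/2$. The measure $P$ is invariant under the $2^k$ ways of exchanging some $x_i$ with the corresponding $y_i$. Averaging over them and using the Sauer--Shelah lemma gives $P(A')\leq(2k+1)^D2^{-\varepsilon k/2}$. So $A\neq Z^k$ for large $k$.
\end{proof}

Applying the lemma to the right translates of a clopen set $C$ with $\nu_G(C)>0$, we see that \emph{finitely many left translates of $C$ cover $G$}.

\begin{proof}[Proof of Proposition \ref{prop:fsg}]
By (G1) we only have to compare definable compactness with fsg.

Let $G$ be definably compact. Choose a global type all of whose formulas have positive $\nu_G$-measure. Its translates have the same property. So it suffices to show that every clopen $C$ with $\nu_G(C)>0$ meets $G(M)$.

Suppose that $j$ left translates of $C$ cover $G$. Then $C$ belongs to an $M$-definable family of clopen sets with this same property, and all members have measure at least $\mu(G)/j$. By Lemma \ref{lem:net} there is $k$ such that, for every $\gamma$, some tuple in $G^k$ meets all members of level $\gamma$. These tuples form a closed set which decreases with $\gamma$. By (P3), some tuple meets all members of the family, and such a tuple can be found in $M$.

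Conversely, let all translates of a global type be finitely satisfiable in $M$. If $\gamma$ exceeds the value group of $M$, then $G(M)\subseteq G_\gamma$, so every translate of the type contains $G_\gamma$. Thus $g^{-1}G_\gamma$ belongs to the type for every $g$, and hence meets $G(M)$. By saturation, finitely many right translates of $G_\gamma$ cover $G$. So $G$ is definably compact.
\end{proof}

\section{Separating off the value group}\label{sec:sep}

In this section $G$ is $M$-definable and definably compact, in the coordinates of Section \ref{sec:haar}. Open definable subgroups are clopen, so that section applies to them as well.

\begin{definition}
An open definable subgroup $H$ of $G$ is \emph{solid} if there is a block $X\subseteq G$, with $\omega$ constant on $X$, such that $\mu(H)/\mu(X)$ is not infinitesimal and finitely many translates $gXg'$ cover $H$.
\end{definition}

A definable subgroup commensurable with a solid one is solid. Our aim is the following statement.

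\begin{proposition}\label{prop:sep}
There are an $M$-definable solid normal subgroup $H$ of $G$ and an $M$-definable injection of $G/H$ into some $\Gamma^l$.
\end{proposition}

\begin{lemma}\label{lem:solid}
Let $H$ be solid.
\begin{enumerate}
\item Every definable $f:H\to\Gamma^k$ has a fiber of positive $\nu_H$-measure.
\item Every clopen subset of $H$ has rational $\nu_H$-measure.
\item If $H'\leq G$ is definable and $G/H'$ has a definable finite-to-one map to $\Gamma^k$, then $H\cap H'$ has finite index in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Corollary \ref{cor:generic} and Lemma \ref{lem:null}, we can give $f$ bounded level by changing it on a clopen set of $\nu_H$-measure zero. Extend it by a constant outside $H$. Some translate $gXg'$ meets $H$ in a set of positive measure. Now apply Corollary \ref{cor:blocks}(1) to $x\mapsto f(gxg')$ on $X$.

(2) A clopen subset of $H$, and $H$ itself, is a finite disjoint union of translates of clopen subsets of $X$. Apply Corollary \ref{cor:blocks}(2).

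(3) By (1), finitely many cosets of $H\cap H'$ cover a set of positive $\nu_H$-measure.
\end{proof}

The construction of $H$ uses approximate stabilizers, as in \cite{HPP,Hr}. The additional point is that the rationality in Corollary \ref{cor:blocks} turns an approximate stabilizer into a definable subgroup.

\begin{lemma}\label{lem:stab}
There are an $M$-definable solid subgroup $H_0$ and an $M$-definable finite-to-one map $\psi:G/H_0\to\Gamma^l$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:blocks} to the block $\cO^n$. It gives an $M$-definable map $\kappa:G\to\Gamma^k$ of bounded level, whose fibers are blocks of bounded orders on which $\omega$ is constant. A fiber has measure $mq^{-\ell}$, where $m$ is a positive integer with a standard bound $C$, and $\ell$ depends definably on the fiber. Choose an $M$-definable fiber $X$ with $\ell$ minimal, and rescale $\mu$ so that $\mu(X)=1$. Then all fibers have measure at most $C$.

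\emph{The subgroup.} Put $\delta(g)=\st\mu(gX\triangle X)=2-2\nu_X(X\cap gX)$. We have $\delta(g^{-1})=\delta(g)$ and $\delta(gh)\leq\delta(g)+\delta(h)$. By Corollary \ref{cor:blocks}(2), the values of $\delta$ form a countable compact set. So $\delta$ omits an interval $[a,a+\varepsilon]\subseteq(0,1)$, and the set $S=\{g:\delta(g)<a\}$ is $M$-definable. Put
\[
H_0=\{h\in G: hS=S\}.
\]
This is an $M$-definable subgroup with $\{\delta\leq\varepsilon\}\subseteq H_0\subseteq S$. It is open, because $gX=X$ for $g$ close to $1$.

\emph{The map.} Apply Corollary \ref{cor:blocks}(1) to the maps $x\mapsto\kappa(gx)$ on $X$. There is $L$ such that each $gX$ is covered by $L$ fibers of $\kappa$, up to a set of measure less than $\varepsilon/8$. By Corollary \ref{cor:blocks}(2) and (P1), we can choose an $L$-tuple $\phi(g)$ of values of $\kappa$, depending $M$-definably on $g$, such that the union $Z$ of the corresponding fibers satisfies $\mu(gX\setminus Z)<\varepsilon/4$.

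Fix a value of $\phi$, and with it $Z$. Note that $\mu(Z)\leq LC$. Suppose $g$ and $g'$ have this value and lie in different left cosets of $H_0$. Then $\delta(g^{-1}g')>\varepsilon$, so
\[
\mu\bigl((gX\triangle g'X)\cap Z\bigr)>\varepsilon/2.
\]
By Lemma \ref{lem:net}, one finite set $E$ meets all these symmetric differences. So $gX\cap E\neq g'X\cap E$ for all such pairs, and each fiber of $\phi$ meets finitely many cosets. Let $\psi(gH_0)$ be the least element of $\phi(gH_0)$. Then $\psi$ is finite-to-one.

\emph{Solidity.} By Corollary \ref{cor:blocks}(1), some fiber of $x\mapsto\psi(xH_0)$ has positive measure in $X$. It lies in finitely many cosets, so $\mu(H_0)$ is not infinitesimal. Since $\delta<1$ on $H_0$, iterated integration gives
\[
\int_X\mu(H_0\cap Xx^{-1})\,d\mu(x)=\int_{H_0}\mu(X\cap h^{-1}X)\,d\mu(h)\geq\mu(H_0)/2.
\]
Hence $\mu(H_0\cap Xx^{-1})>\mu(H_0)/3$ for some $x$. By the remark after Lemma \ref{lem:net}, finitely many left translates of $Xx^{-1}$ cover $H_0$.
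\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sep}]
By Lemma \ref{lem:solid}(3), every conjugate of $H_0$ meets $H_0$ in a subgroup of finite index. By saturation these indices are bounded. By the Baldwin--Saxl theorem \cite{S2}, every finite intersection of conjugates is an intersection of boundedly many of them. So the intersection $H_1$ of all conjugates has finite index in $H_0$.

The group $Q=G/H_1$ inherits a map $\psi:Q\to\Gamma^l$ whose fibers have at most $N$ elements, for some $N\in\N$. It also inherits the measure $\nu=\nu_G$. For $a\in Q$ put
\[
\theta(a)=\nu\{y\in Q:\psi(ya)=\psi(y)\}.
\]
The sum of $\theta$ over any finite set is at most $N$. Therefore $E=\{a:\theta(a)=1\}$ is finite, and $\theta\leq1-\eta$ outside $E$ for some real $\eta>0$. By right invariance, $E$ is a subgroup.

If $xE\neq x'E$, the set $\{y:\psi(yx)\neq\psi(yx')\}$ has measure at least $\eta$. Lemma \ref{lem:net} gives $y_1,\dots,y_k$ such that $\Psi(x)=(\psi(y_ix))_i$ distinguishes elements of different left cosets of $E$. Sending $xE$ to the least element of $\Psi(xE)$ therefore embeds $Q/E$ in $\Gamma^{kl}$.

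Let $H\leq G$ be the preimage of the intersection of all conjugates of $E$. This is an intersection of finitely many conjugates, so $G/H$ embeds definably in a finite power of $Q/E$. The group $H$ is normal and contains $H_1$ with finite index. These properties, and the existence of the embedding, are first order conditions on the parameters used. So the parameters can be taken in $M$. Finally, $H$ is commensurable with $H_0$, so it is solid.
\end{proof}

\section{The Lie quotients}\label{sec:lie}

We use the following results of Lazard, in the form given in \cite[Chapters 3, 4, 8 and 9]{DDMS}.

\begin{itemize}
\item[(L1)] A finitely generated pro-$p$ group is a Lie group over $\Q_p$ if the closed subgroup generated by its $p^k$-th powers has index at most $p^{sk}$, for a fixed $s$ and all $k$. It then has an open normal uniform subgroup. In a uniform group of dimension $t$, the $p^k$-th powers form a subgroup of index $p^{tk}$.
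\item[(L2)] A finitely generated torsion-free pro-$p$ group whose commutators are $p^2$-th powers is uniform. A uniform group is a Lie lattice over $\Z_p$, with addition $\lim_k(x^{p^k}y^{p^k})^{p^{-k}}$. Conjugation by $x$ acts as $\exp(\operatorname{ad}x)$, and the group law is the Campbell--Hausdorff series.
\end{itemize}

\subsection{Solid groups}

\begin{proposition}\label{prop:lie}
If $H$ is a solid subgroup of a definably compact group of dimension $n$, then $H/H^{00}$ is a compact Lie group over $\Q_p$ of dimension $nd$.
\end{proposition}

We may assume that $H$ is $M$-definable. It is compactly dominated by Proposition \ref{prop:fsg}, so (G2) applies to $\nu_H$.

\begin{lemma}\label{lem:coset}
The group $H/H^{00}$ is profinite. For every definable family of maps $f_s:H\to\Gamma^k$, there is a definable normal subgroup $H'$ of finite index such that each $f_s$ is constant on some coset of $H'$.
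\end{lemma}

\begin{proof}
Let $h\in H\setminus H^{00}$. By compactness there is a definable $Y\supseteq H^{00}$ with $hY\cap Y=\emptyset$. Finitely many translates of $Y$ cover $H$, so $Y$ contains a clopen set $C$ of positive measure.

By (G2) and compact domination, $g\mapsto\nu_H(gC\cap C)$ induces a continuous function on $H/H^{00}$. Its values are rational by Lemma \ref{lem:solid}(2), so it is constant on the identity component. It is positive at $1$ and zero at $h$. Hence the identity component is trivial, and $H/H^{00}$ is profinite.

It follows that $H^{00}$ is the intersection of the $M$-definable normal subgroups of finite index. By Lemma \ref{lem:solid}(1) and (G2), each $f_s$ is constant on a coset of $H^{00}$, and hence on a coset of one of these subgroups. By saturation, one subgroup works for all $s$.
\end{proof}

\begin{lemma}\label{lem:roots}
There is a definable subgroup $H'$ of finite index in $H$ on which $x\mapsto x^\ell$ is injective for every prime $\ell$.
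\end{lemma}

\begin{proof}
For $z,g,u\in H$, form the vector $(gzg^{-1}u)-u\in K^n$, where products are taken in $H$ and the difference in $K^n$. Let $f_z(g,u)$ record which of its coordinates vanish, together with $\ord$ and $\ac_{e+1}$ of the others. The group $H\times H$ is solid in $G\times G$. By Lemma \ref{lem:coset} there is a definable normal subgroup $H'$ of finite index in $H$ such that each $f_z$ is constant on some set $g_0H'\times H'w$.

Suppose that $x,y\in H'$ are distinct and $x^\ell=y^\ell$. Put $z=yx^{-1}$, and take $g_0,w$ for this $z$. Expanding $(zx)^\ell=x^\ell$ shows that the elements
\[
z_i=(g_0x^i)\,z\,(g_0x^i)^{-1}\in H'\setminus\{1\}\qquad(0\leq i<\ell)
\]
satisfy $z_0z_1\cdots z_{\ell-1}=1$. Put $u_\ell=w$ and $u_i=z_iu_{i+1}$. All $u_i$ lie in $H'w$, and $u_0=u_\ell$. So the $\ell$ nonzero vectors $u_i-u_{i+1}$ have sum zero.

On the other hand, in a suitable coordinate these vectors are all nonzero and have the same $\ord$ and $\ac_{e+1}$. In that coordinate their sum lies in $t(\ell+\pi^{e+1}\cO)$ for some $t\neq0$. This set does not contain $0$, because $\ord\ell\leq e$.
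\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lie}]
The vectors $\Ad(h)e_i$, with $h\in H$ and $e_i$ in the standard basis, form a bounded definable set. Choose $n$ of them whose determinant has minimal order. By Cramer's rule they span an $\cO$-lattice $\Lambda$ containing all the others, so $\Lambda$ is invariant under $\Ad(H)$. After replacing $H$ by a subgroup of finite index, we may assume that $H$ acts trivially on $\Lambda/p^2\Lambda$ and that all maps $x\mapsto x^\ell$, for $\ell$ prime, are injective.

In the left trivialization of the tangent bundle, the differential of $x\mapsto x^\ell$ is
\[
\sum_{i<\ell}\Ad(x)^{-i}\in\ell\,\bigl(1+p\operatorname{End}\Lambda\bigr).
\]
By (P3) and (P4), the map has clopen image. By Lemma \ref{lem:change}, it multiplies the measure of every clopen set by $|\ell|^n$.

For $\ell\neq p$ the complement of the image is clopen of measure exactly $0$, so it is empty. Thus every finite quotient of $H$ has order prime to $\ell$, and $\mathbf H=H/H^{00}$ is pro-$p$.

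For $\ell=p$ we find, using (G2), that the set of $p^k$-th powers in $\mathbf H$ has Haar measure $q^{-ekn}=p^{-knd}$. The closed subgroup it generates has index at most $p^{knd}$. For $k=1$ this shows that the Frattini subgroup is open, so $\mathbf H$ is finitely generated. By (L1), $\mathbf H$ is a Lie group, of dimension $t$ say.

Let $\mathbf U$ be an open normal uniform subgroup of index $p^c$. For $k\geq c$, the set of $p^k$-th powers of $\mathbf H$ lies between $\mathbf U^{p^k}$ and $\mathbf U^{p^{k-c}}$. Its measure is therefore $p^{-kt}$ up to a bounded factor, and $t=nd$.
\end{proof}

\subsection{Analyticity over $F$}

\begin{proposition}\label{prop:F}
Every $M$-definable group $G$ of dimension $n$ has an $M$-definable, definably compact open subgroup $V$ such that $V/V^{00}$ is a Lie group over $F$ of dimension $n$.
\end{proposition}

The logarithm used in the proof is familiar from the construction of analytic structures on differentiable $p$-adic groups; compare \cite{Gl}.

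\begin{proof}
Take an $M$-definable chart with the identity at $0$, and write $\star$ for the group law. Its strict derivative at $(0,0)$ is $(x,y)\mapsto x+y$. Let $c>0$ lie in the value group of $M$. After rescaling the chart over $M$, the set $U=\cO^n$ is an open subgroup on which
\begin{equation}\label{eq:law}
\ord\bigl(x\star y-x'\star y'-(x-x')-(y-y')\bigr)\geq\ord(x-x',y-y')+c.
\end{equation}
Translations of $U$ are isometries, so $\omega$ is constant and $U$ is solid in itself. Each $\pi^k\cO^n$ is a normal subgroup whose cosets are balls. The quotient of $U$ by the intersection of these subgroups, for $k\in\N$, is a pro-$p$ group $\mathbf U$ with underlying space $\cO_F^n$.

We claim that, for suitable $c$, $\mathbf U$ is a Lie group over $F$ of dimension $n$. If the value group of $M$ is not $\Z$, take $c$ infinite. Then $\mathbf U=(\cO_F^n,+)$.

So suppose the value group of $M$ is $\Z$, and take $c=2e$. By strict differentiability in $M$, \eqref{eq:law} holds on $p^k\cO^n$ with integers $c_k\geq2e$ in place of $c$, where $c_k$ increases to infinity. These inequalities pass to $\mathbf U$. By induction on the exponent, they give
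\[
\ord\bigl(x^p-x'^p-p(x-x')\bigr)\geq\ord(x-x')+c_k\qquad(x,x'\in p^k\cO_F^n).
\]
Thus $x\mapsto p^{-1}x^p$ is an isometry of $p^k\cO_F^n$ into itself, and it is onto by compactness. So $\mathbf U$ is torsion-free, and its $p^k$-th powers form the open subgroup $p^k\cO_F^n$. In particular $\mathbf U$ is finitely generated. By \eqref{eq:law} it is abelian modulo $p^2\cO_F^n$. Hence it is uniform by (L2).

The maps $\lambda_k(x)=p^{-k}x^{p^k}$ are bijective isometries of $\cO_F^n$ with $\ord(\lambda_{k+1}-\lambda_k)\geq c_k-e$. They converge to a bijective isometry $\lambda$. For $z_k=(x^{p^k}\star y^{p^k})^{p^{-k}}$ we have
\[
\ord\bigl(\lambda_k(z_k)-\lambda_k(x)-\lambda_k(y)\bigr)\geq c_k.
\]
So $\lambda$ identifies the additive group of the Lie lattice of $\mathbf U$ with $(\cO_F^n,+)$.

For $g\in U(M)$, conjugation by $g$ is an isometry that is differentiable at $0$ in $M$. Its derivative is an integral matrix, whose image $A_g$ over $\cO_F$ is the derivative at $0$ of the induced map of $\mathbf U$. Hence
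\[
\lambda(g\star x\star g^{-1})=\lim_kp^{-k}\bigl(g\star x^{p^k}\star g^{-1}\bigr)=A_g\lambda(x).
\]
The image of $U(M)$ is dense, so all inner automorphisms of $\mathbf U$ are $\cO_F$-linear in the coordinate $\lambda$. By (L2), so are all the maps $\operatorname{ad}x$. The bracket is antisymmetric, so it is $\cO_F$-bilinear. The Campbell--Hausdorff series is therefore a convergent power series over $F$, which proves the claim.

By Proposition \ref{prop:lie}, $U/U^{00}\to\mathbf U$ is a continuous surjection of compact Lie groups over $\Q_p$, both of dimension $nd$. Its kernel is finite. Choose an open subgroup of $U/U^{00}$ that meets the kernel trivially, and let $V$ be its preimage in $U$. Then $V$ is $M$-definable of finite index in $U$, we have $V^{00}=U^{00}$, and $V/V^{00}$ is isomorphic to an open subgroup of $\mathbf U$.
\end{proof}

\section{The structure of definably compact groups}\label{sec:main}

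We can now collect the results in one statement.

\begin{theorem}\label{thm:main}
Let $F$ be a finite extension of $\Q_p$, and let $G$ be a group of dimension $n$ definable over a model $M$ of a $P$-minimal expansion of the theory of $F$.
\begin{itemize}
\item[(i)] The group $G$ is definably compact if and only if it has fsg, if and only if it is compactly dominated.
\item[(ii)] If $G$ is definably compact, it has an $M$-definable open normal subgroup $H$ with the following properties:
\begin{itemize}
\item[(a)] $G/H$ is $M$-definably isomorphic to a group definable in $(\Gamma,+,<)$;
\item[(b)] $H$ is compactly dominated, and $H/H^{00}$ is a compact Lie group over $\Q_p$ of dimension $n[F:\Q_p]$;
\item[(c)] if $H'\leq G$ is definable and $G/H'$ embeds definably in a power of $\Gamma$, then $H\cap H'$ has finite index in $H$.
\end{itemize}
Properties \textup{(a)} and \textup{(c)} determine $H$ up to commensurability.
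\item[(iii)]\textup{(Modified Onshuus--Pillay conjecture.)} In general, $G$ has an $M$-definable open subgroup $V$ of dimension $n$ such that $V$ is compactly dominated and $V/V^{00}$ is a Lie group over $F$ of dimension $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{prop:fsg}. For (ii), take $H$ from Proposition \ref{prop:sep}. By (P1), the image of $G/H$ in $\Gamma^l$ and its group law are Presburger definable, which gives (a). Property (b) follows from (i) and Proposition \ref{prop:lie}, and (c) from Lemma \ref{lem:solid}(3). Part (iii) follows from (i) and Proposition \ref{prop:F}.
\end{proof}

\subsection{Final remarks}

The quotient $G/H$ cannot be dispensed with, as the Tate curve already shows (compare \cite{OP}). Let $\ord t$ be positive and infinite, and let $G=\{x:0\leq\ord x<\ord t\}$ with multiplication modulo $t$. Here $H=\cO^\times$, and $G/H$ is the interval $[0,\ord t)$ with addition modulo $\ord t$. The map $x\mapsto\st(\ord x/\ord t)$ shows that $G/G^{00}$ maps onto $\R/\Z$, so it is not a $p$-adic Lie group. On the other hand, $G/H$ is always abelian-by-finite, because all Presburger groups are \cite{OV}.

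For $F=\Q_p$, the canonical subgroup $H$ itself satisfies the conclusion of (iii). For other fields, we have obtained the analytic structure over $F$ only for $V$, which may have infinite index in $H$. The obstacle is that a block need not be definably parametrized by a cube, so there are no coordinates in which to take a logarithm. This leaves the following question.

\begin{question}
If $F\neq\Q_p$, is the group $H/H^{00}$ of Theorem \ref{thm:main}(ii) always a Lie group over $F$?
\end{question}

\end{document}
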